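# Selection and Stability of the Spin Vortex Left by a Quantum Knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum knot in a spin-1 Bose–Einstein condensate has been seen to turn into a long-lived polar-core spin vortex, and simulated monopoles do the same. We identify the conservation laws that select this vortex in the three-dimensional Gross–Pitaevskii equation. A twofold symmetry shared by both textures fixes a nontrivial SO(3) vortex charge at all times. For spin-independent interactions no symmetry is needed: any Hopf or monopole charge forces a conserved matrix to have rank three, and under a spectral condition all states of least energy with that matrix are stable polar-core vortices. Weak ferromagnetic interactions select the observed four-lobed shape. We prove that its lifetime, measured in spin-mixing times, diverges in this limit, and that its winding number reverses periodically.

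A topological charge is conserved only as long as the order parameter stays on the manifold that defines it. When a medium changes phase, homotopy alone does not say what becomes of its defects, and other conserved quantities decide the outcome.

Spin-1 condensates make this question concrete. Their polar phase supports knots [1,2] and monopoles, whereas their ferromagnetic phase supports vortex lines classified by $\pi_1(\mathrm{SO}(3))=\mathbb Z_2$. Ollikainen *et al.* [3] observed a knot in $^{87}$Rb turn into a polar-core vortex that survived for seconds. This vortex had four lobes, in an orientation that varied between runs, and simple mixtures of the spin components produced none. The authors suggested that the transition might be universal, and left its cause and the stability of the vortex unexplained.

The closest theory is that of Tiurev *et al.* [4], who simulated the decay of a monopole and traced the polar core to the winding numbers of the components. Those numbers are undefined in the four-lobed state. Other work treats the energetics and motion of polar-core vortices numerically or through effective models [5–7]. We know of no previous proof of the selection or stability of the observed state.

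In this Letter we prove three theorems. They concern the vortex charge, the states of least energy, and the shape and lifetime of the vortex. Several ingredients have precedents. Combined spin and space rotations have been used to classify vortex cores [8], and crossed dipole modes occur in optical solitons [9]. We also adapt variational principles for orthonormal orbitals [10] and the normal-form approach to long-time stability [11].

*Methods.*—We set $\hbar$ and the atomic mass to one and use cylindrical coordinates $(r,\varphi,z)$. For $\Psi=(\psi_{+1},\psi_0,\psi_{-1})^{\mathrm T}$, write $n_\alpha=|\psi_\alpha|^2$, $n=\sum n_\alpha$, $N_\alpha=\int n_\alpha$ and $N=\int n$. In the Larmor frame, $i\partial_t\Psi=\delta E/\delta\bar\Psi$ with

$$E=E_0+q(N_{+1}+N_{-1})+c_2(W+\operatorname{Re}w),\qquad E_0=\langle\Psi,h\Psi\rangle+\frac{c_0}{2}\int n^2,\tag{1}$$

$$W=\frac12\int\left[(n_{+1}-n_{-1})^2+2n_0(n_{+1}+n_{-1})\right],\qquad w=2\int\bar\psi_0^{\,2}\psi_{+1}\psi_{-1}.$$

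Here $h=\frac12(-\nabla^2+\omega_r^2r^2+\omega_z^2z^2)$, $q\ge0$ is the quadratic Zeeman shift, and $c_0>|c_2|$. Averaging $E$ over the relative phase of the components removes $w$. We call the result $\bar E$.

Distances are measured in the energy norm $\|\Psi\|=\langle\Psi,h\Psi\rangle^{1/2}$. The equation is globally well posed in this norm and conserves $E$, $N$ and the orbital angular momentum $L_z$ [12]. In the Cartesian spin basis the spin density is $\mathbf F=2\operatorname{Re}\Psi\times\operatorname{Im}\Psi$, and a polar state is $\sqrt n\,e^{i\phi}\hat{\mathbf d}$ with a real director $\hat{\mathbf d}$.

Let $R$ be the rotation by $\pi$ about $z$. A state is *symmetric* if $\Psi(R\mathbf r)=R\Psi(\mathbf r)$, that is, if $\psi_0$ is even and $\psi_{\pm1}$ are odd under $R$. A quadrupole field obeys the same relation. The ideal knots and monopoles that it imprints [2–4] are therefore symmetric.

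We also use the $3\times3$ matrix

$$G=\int\Psi\Psi^\dagger,$$

with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$. The ideal knot and monopole have $L_z=0$, $N_{+1}=N_{-1}$ and diagonal $G$.

Given $N_s,N_p>0$, let $g(r,z)$ and $u(r,z)$ be the normalized nonnegative functions that minimize $E_0[(0,\sqrt{N_s}\,g,\sqrt{N_p}\,ue^{i\varphi})^{\mathrm T}]$. They exist because the energy space embeds compactly in $L^2\cap L^4$. Put

$$n_*=N_sg^2+N_pu^2,\qquad H=h+c_0n_*.$$

The Euler–Lagrange equations say that $g$ and $ue^{\pm i\varphi}$ are eigenfunctions of $H$, with eigenvalues $\mu_s$ and $\mu_p$. By elliptic regularity they are Schwartz functions. Since $g,u\ge0$, they are the unique lowest states with angular momenta $0$ and $\pm1$. Hence $g>0$, $u>0$ off the axis, and $\Delta=\mu_p-\mu_s>0$. All levels with higher angular momentum lie above $\mu_p$.

Let $\mu=\operatorname{diag}(\mu_p,\mu_s,\mu_p)$. Completing the square gives the exact identity

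$$\mathcal L:=E_0-\langle\Psi,\mu\Psi\rangle+\frac{c_0}2\int n_*^2=\langle\Psi,(H-\mu)\Psi\rangle+\frac{c_0}2\int(n-n_*)^2.\tag{2}$$

Both terms on the right are nonnegative for symmetric states. This also shows that $g$ and $u$ are unique.

The *four-lobed vortices* form the family $\mathcal V$ of states

$$\Psi=\begin{pmatrix}\sqrt{N_p}\,e^{i\theta_+}u\cos(\varphi-\varphi_0)\\ \sqrt{N_s}\,e^{i\theta_0}g\\ \sqrt{N_p}\,e^{i\theta_-}u\sin(\varphi-\varphi_0)\end{pmatrix}.\tag{3}$$

Let $\Phi$ be the member with all four angles zero. At $c_2=0$ its Bogoliubov operator is the real-linear map

$$Av=-i\left[(H-\mu)v+2c_0\operatorname{Re}(\Phi^\dagger v)\Phi\right].$$

Two spectral conditions enter, and only for states that are not symmetric.

**(C1)** The second axisymmetric level of $H$ lies above $\mu_p$.

**(C2)** The eigenvalue $i\Delta$ of $A$ has multiplicity two. Two such modes always arise from unitary mixing of $\psi_0$ with $\psi_{\pm1}$.

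**Proposition.** *If $\omega_z>\omega_r$ and $c_0N$ is small, (C1) holds for all populations. If $\omega_z\ge4\omega_r$, then for every $c_0N>0$, (C1) holds when $N_p/N$ is small enough. In the second case (C2) holds too, for all but countably many $c_0N$.*

The second case includes the Thomas–Fermi regime. The proof is in the Supplemental Material.

*Results.*—We begin with a statement valid for all couplings.

**Theorem 1.** *A symmetric state stays symmetric. At any time when it is continuous, the gas on the $z$ axis is polar. Moreover, every loop with $\mathbf r(s+\pi)=R\mathbf r(s)$ on which $\mathbf F\neq0$ carries the nontrivial element of $\pi_1(\mathrm{SO}(3))$.*

*Proof.* The symmetry preserves Eq. (1), so by uniqueness it persists. The odd components $\psi_{\pm1}$ vanish on the axis.

On the loop, orthonormalizing $(\operatorname{Re}\Psi,\operatorname{Im}\Psi,\mathbf F)$ gives a frame $O(s)\in\mathrm{SO}(3)$ with $O(s+\pi)=RO(s)$. Its lift to SU(2) satisfies $\tilde O(s+\pi)=\tilde R\tilde O(s)$ for one of the two lifts $\tilde R$ of $R$. Both lifts square to $-1$. Thus $\tilde O(s+2\pi)=-\tilde O(s)$, and the loop of frames is not contractible. ∎

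However scrambled an ideal knot or monopole becomes, it cannot reach a vortex-free magnetized state. The next theorem drops the symmetry and uses the topological charge itself.

**Theorem 2.** *Let $c_2=0$, and let $G$ belong to a polar state with nonzero Hopf or monopole charge. Then $G$ is real and has rank three.*

*Suppose also that $\lambda_1>\lambda_2$, with unit eigenvector $\mathbf e$, and that $q=0$ or $\mathbf e=\hat{\mathbf z}$. Assume (C1) for $N_s=\lambda_1$ and $N_p=\lambda_2+\lambda_3$. Then $G$ is conserved, and:*

*(i) Minimizers of $E$ at this $G$ exist, and each is a polar-core vortex. It is polar on the $z$ axis. Except at isolated instants of its evolution, it is magnetized everywhere else, and its spin winds once about $\mathbf e$ around the axis.*

*(ii) The set of minimizers is Lyapunov stable, for all time and against all perturbations.*

*Proof.* We have $G=\int n\,\hat{\mathbf d}\hat{\mathbf d}^{\mathrm T}$. A null vector would confine $\hat{\mathbf d}$ to a great circle. A map that misses a point of the sphere is null-homotopic, so both charges would vanish.

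For $c_2=0$ the equation of motion gives $\dot G=iq[\hat{\mathbf z}\hat{\mathbf z}^{\mathrm T},G]$. Hence $E_0$ and the $\lambda_j$ are always conserved, and the given $G$ is constant.

Expand an arbitrary state as

$$\Psi=\xi_0g+u\left(\xi_+e^{i\varphi}+\xi_-e^{-i\varphi}\right)+\Psi_\perp,\qquad \xi_j\in\mathbb C^3,\tag{4}$$

with $\Psi_\perp$ orthogonal to the three orbitals. Since $G\ge\sum_j\xi_j\xi_j^\dagger$, we have $|\xi_0|^2\le\lambda_1$ and

$$\sum_\pm|\xi_0^\dagger\xi_\pm|^2\le|\xi_0|^2\left(\lambda_1-|\xi_0|^2\right).\tag{5}$$

Set $Z=\lambda_1-N_0\ge0$. Equation (2) becomes

$$\mathcal L+\Delta Z=\langle\Psi_\perp,(H-\mu_p)\Psi_\perp\rangle+\Delta\left(\lambda_1-|\xi_0|^2\right)+\frac{c_0}2\int(n-n_*)^2.\tag{6}$$

The left side equals $E_0-\mu_pN+\Delta\lambda_1$ up to a constant, so it is conserved. By (C1) every term on the right is nonnegative, and the first controls $\|\Psi_\perp\|^2$.

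All three terms vanish if $\Psi_\perp=0$ and the $\xi_j$ are orthogonal eigenvectors of $G$ whose squared lengths are the eigenvalues, with $|\xi_0|^2=\lambda_1$. Conversely, if they vanish, Eq. (5) gives $\xi_\pm\perp\xi_0$, and $n=n_*$ gives $\xi_+\perp\xi_-$. These states are therefore exactly the minimizers.

Choose the overall phase so that $\xi_0=\sqrt{\lambda_1}\,\mathbf e$. The state is polar on the axis, where $u=0$. The spin perpendicular to $\mathbf e$ is

$$\mathbf F_\perp=2\sqrt{\lambda_1}\,gu\;\mathbf e\times(\operatorname{Im}T)\binom{\cos\varphi}{\sin\varphi},\qquad T=\big(\xi_++\xi_-,\ i\xi_+-i\xi_-\big).$$

Regard $T$ as a $2\times2$ matrix on the plane normal to $\mathbf e$. It is invertible because $G$ has rank three. If $\det\operatorname{Im}T\ne0$, then $\mathbf F_\perp$ is nonzero off the axis and has winding $\pm1$.

Relative to $\xi_0$, time evolution multiplies $T$ by $e^{-i\nu t/2}$, where

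$$\nu=2(q+\Delta)>0.$$

Thus $\det\operatorname{Im}T$ is a constant minus $\frac12\operatorname{Re}[e^{-i\nu t}\det T(0)]$, and its zeros are isolated. This proves (i).

For (ii), take initial data approaching the minimizers and evaluate the solutions at arbitrary times. Along this sequence Eq. (6) tends to zero and $G$ tends to the given matrix. Hence $\Psi_\perp\to0$, and the $\xi_j$ have a convergent subsequence. Every such limit is a minimizer. ∎

The rank condition is necessary. If a real $G$ has a null vector, every state with that $G$ has its spin along one fixed line. A mixture with a uniform spinor has rank one, and at $c_2=0$ its spinor stays uniform. This agrees with the absence of vortices in the mixtures of Ref. [3].

We now restore the ferromagnetic interaction, $c_2=-\kappa<0$. The spin-mixing time is of order $1/\kappa$.

**Theorem 3.** *Fix the trap, $c_0$, $N_s$ and $N_p$. Consider either*

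*(A) symmetric states, with no further assumption, or*

*(B) all states, assuming $N_s>N_p/2$, (C1) and (C2).*

*For almost every $q\geq 0$ there are $C,\kappa_0>0$ such that the following holds whenever $\kappa<\kappa_0$ and $\kappa^{1/4}\le\varepsilon\le1$.*

*(i) Every state with $G=G[\Phi]$, $L_z=0$ and $\bar E\le\bar E[\Phi]+\varepsilon^2\kappa$ lies within $C\varepsilon$ of $\mathcal V$.*

*(ii) Let a solution of the full equation start in such a state, or within $\varepsilon\sqrt\kappa$ of $\mathcal V$. Then it stays within $C\varepsilon$ of a member of $\mathcal V$ for*

$$|t|\le C^{-1}\varepsilon^2\kappa^{-1-1/46}.\tag{7}$$

*(iii) That member can be chosen so that $\vartheta=\theta_++\theta_--2\theta_0$ obeys $\dot\vartheta=-\nu+O(\sqrt\kappa)$.*

The proof is in the Supplemental Material, but the origin of the lobes is short. Let $\mathcal G=\mathrm U(1)\times\mathrm U(2)$ act on $\psi_0$ and $(\psi_{+1},\psi_{-1})$. The states in $\mathcal M=\mathcal G\Phi$ are degenerate at $\kappa=0$. On $\mathcal M$,

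$$\psi_{+1}=\sqrt{N_p/2}\;u\left(ae^{i\varphi}+be^{-i\varphi}\right),\qquad |a|^2+|b|^2=1,$$

so that $n_{+1}+n_{-1}=N_pu^2$ and $n_{+1}-n_{-1}=2N_pu^2\operatorname{Re}(a\bar b\,e^{2i\varphi})$. With $\ell=|a|^2-|b|^2$, this gives

$$\bar E-\bar E[\Phi]=\frac{\kappa N_p^2}{4}\,\ell^2\int u^4.\tag{8}$$

The usual axisymmetric polar-core vortex has $\ell=\pm1$ and is the maximum. The minimum, $\ell=0$, is exactly $\mathcal V$.

The spin density of the state (3) is

$$\begin{aligned}F_x+iF_y&=\sqrt{2N_sN_p}\,gu\,e^{i(\theta_0-\theta_+)}\left[\cos(\varphi-\varphi_0)+e^{i\vartheta}\sin(\varphi-\varphi_0)\right],\\ F_z&=N_pu^2\cos2(\varphi-\varphi_0).\end{aligned}\tag{9}$$

Equations (3) and (9) reproduce the structure reported in Ref. [3]. Each of $\psi_{\pm1}$ has two lobes that differ in phase by $\pi$, and the two pairs are perpendicular. The spin tilts toward $\pm z$ in the lobes, there is no mass flow, and the orientation $\varphi_0$ is free.

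The winding number in Eq. (9) is $\operatorname{sgn}\sin\vartheta$. By (iii) it alternates between $+1$ and $-1$ at intervals close to $\pi/\nu$, while the $\mathbb Z_2$ charge is unchanged. The same holds for the exact solution when $\sin\vartheta$ is bounded away from zero. Indeed, Chebyshev's inequality and $H^1(S^1)\subset L^\infty$ give the same winding on all coaxial circles in a compact off-axis region, except for a set of measure $O(\varepsilon^2)$.

*Discussion.*—The Hopf charge of a knot is not conserved, but the rank of $G$ that it enforces survives when $c_2=0$, and the twofold symmetry survives for every $c_2$. A monopole has the same rank and the same symmetry. This gives the universality proposed in Ref. [3] a precise form.

The reversal of the winding can be tested. For $^{87}$Rb at 1 G, $q\simeq2\pi\times72$ Hz, so the leading-order interval is below 3.5 ms. The quadrupolar texture of Ref. [3] should then be one half of a cycle.

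We have not proved that a knot sheds its excess energy. Theorems 2 and 3 identify the low-energy states allowed by its conserved quantities and establish their stability, but they do not describe the relaxation. Theorem 1 applies at the experimental couplings. We have not estimated $\kappa_0$, and the Proposition does not cover the parameters of Ref. [3], so our comparison of shapes with that experiment is qualitative. The exponent in Eq. (7) is not optimized.

## Supplemental Material

Constants $c,C>0$ are independent of $\kappa$ and $\varepsilon$. In case (A), replace $Z$ by zero throughout. Define

$$\mathcal K=\mathcal L+2\Delta Z+L_z^2,\qquad \mathcal H=\mathcal K+\kappa\,(W[\Phi]-W).$$

The functional $\mathcal K$ is nonnegative and $\mathcal G$-invariant, and it vanishes on $\mathcal M$. If $G=G[\Phi]$ and $L_z=0$, then $\mathcal H=\bar E-\bar E[\Phi]$.

### Energy bound

We first show that, when $\mathcal K=\sigma^2$ is small,

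$$\operatorname{dist}(\Psi,\mathcal M)\le C\sigma.\tag{10}$$

By Eq. (2) in case (A) and Eq. (6) in case (B), the quantities $\|\Psi_\perp\|$, $\|n-n_*\|_2$ and $L_z$ are $O(\sigma)$. Thus $\Psi$ is bounded in $L^4$, the $\xi_j$ are bounded, and dropping $\Psi_\perp$ costs $O(\sigma)$.

The angular harmonics 0 and 2 of $n-n_*$ are then

$$(|\xi_0|^2-N_s)g^2+(|\xi_+|^2+|\xi_-|^2-N_p)u^2\qquad\text{and}\qquad u^2\,\xi_-^\dagger\xi_+,$$

and $L_z=|\xi_+|^2-|\xi_-|^2$. The functions $g^2$ and $u^2$ are linearly independent. Hence $|\xi_0|^2=N_s$, $|\xi_\pm|^2=N_p/2$ and $\xi_+\perp\xi_-$, up to $O(\sigma)$.

In case (A), $\xi_0\parallel|0\rangle$ and $\xi_\pm\perp|0\rangle$, which gives Eq. (10).

In case (B), Eqs. (5) and (6) give $\xi_0^\dagger\xi_\pm=O(\sigma)$. So $\Psi=V\Phi+O(\sigma)$ for some $V\in\mathrm U(3)$, and $\lambda_1-\lambda_2\ge c$. If $\beta$ is the angle between $|0\rangle$ and the top eigenvector of $G$, then $Z\ge(\lambda_1-\lambda_2)\sin^2\beta$. Thus $V$ is within $O(\sigma)$ of $\mathcal G$, and Eq. (10) follows.

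From now on we treat states as a real vector space, with product $(a,b)=\operatorname{Re}\langle a,b\rangle$ and gradient $\nabla$. Let $\Pi$ be the orthogonal projection onto the normal space $\mathcal N$ of $\mathcal M$ at $\Phi$. Near $\mathcal M$ we have unique coordinates

$$\Psi=U(\Phi+v),\qquad U\in\mathcal G,\quad v\in\mathcal N,$$

with $\|v\|$ comparable to the distance from $\mathcal M$.

Since $W\le\frac12\int n^2\le2\mathcal K/c_0+C$, the bound $\mathcal H=O(\kappa)$ implies $\mathcal K=O(\kappa)$. Equations (8) and (10), and the local Lipschitz continuity of $W$, then give

$$\mathcal H\ge c\|v\|^2+c\kappa\,\ell(U)^2-C\kappa^2.\tag{11}$$

Changing $|a|$ and $|b|$ to $1/\sqrt2$, at fixed determinant, moves $U\Phi$ by $O(|\ell|)$ into $\mathcal V$. This proves Theorem 3(i), in fact for every $q$.

### Motion near the vortex

Remove the factors $e^{-i\mu_st}$ from $\psi_0$ and $e^{-i(\mu_p+q)t}$ from $\psi_{\pm1}$. The equation of motion becomes

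$$\dot\Psi=J\nabla(\mathcal L-\kappa W_t),\qquad W_t=W+\operatorname{Re}(e^{-i\nu t}w).$$

Here $J$ is multiplication by $-i/2$, viewed as a real skew operator. Eigenvectors, and gradients of complex functionals, belong to the complexified space. We extend $(\cdot,\cdot)$ to it bilinearly.

Write $DX=(\nabla X,J\nabla\mathcal L)$ for the derivative along the $\kappa=0$ flow. Conservation of $E$, $N$ and $L_z$, together with the equation for $G$, gives

$$\frac{d}{dt}(\mathcal K-\kappa W_t)=-\kappa p_0-\kappa\operatorname{Re}\left[e^{-i\nu t}(p_1-i\nu w)\right],\tag{12}$$

where $p_0=2\Delta(\nabla Z,J\nabla W)$ and $p_1=2\Delta(\nabla Z,J\nabla w)$. Both vanish in case (A).

Splitting the $\kappa=0$ flow into tangent and normal parts gives

$$\begin{aligned}U^{-1}DU&=\eta_1[v]+\eta_2[v,v]+O(\|v\|^3),\\ Dv&=Bv+b_2[v,v]+O_{L^2}(\|v\|^3),\qquad B=\Pi A.\end{aligned}\tag{13}$$

The remainders use $H^1\subset L^6$. The forms $\eta_1$ and $\eta_2$ are bounded on $L^2$. So is the pairing of $b_2$ with any Schwartz function, since $b_2$ is the projection of $-\eta_1[v]v$ and of pointwise products $\Phi vv$.

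In case (B), let $\Gamma=(G_{+1,0},G_{-1,0})^{\mathrm T}$, and let $\gamma$ be its differential at $\Phi$. Then

$$D\Gamma=i\Delta\Gamma,\qquad \gamma\circ B=i\Delta\gamma,\qquad Z=\frac{|\gamma[v]|^2}{N_s-N_p/2}+O(\|v\|^3).$$

The operator $A$ is a bounded perturbation of $2Jh$ and annihilates the tangent space of $\mathcal M$. Its flow conserves the Hessian $\mathcal L''$, the differential of $L_z$, and $|\gamma|$. Hence $e^{tB}$ conserves $\mathcal K''$, which by Eq. (10) is an equivalent squared norm on $\mathcal N$.

It follows that $B$ is skew-adjoint in this norm, with $\|hv\|\le C(\|Bv\|+\|v\|)$. Its resolvent is compact, so it has an orthonormal eigenbasis, $By_j=i\Omega_jy_j$.

For $\Lambda\ge1$, let $v_<$ be the projection of $v$ on the modes with $|\Omega_j|\le\Lambda$. On their span, $\|hy\|\le C\Lambda\|y\|$. By the min–max principle there are at most $C\Lambda^3$ such modes. If $\|\cdot\|_*$ is the norm dual to $\|\cdot\|$, then

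$$\|v_<\|\le C\Lambda\|v\|_*,\qquad \|v-v_<\|_2\le C\Lambda^{-1/2}\|v\|.\tag{14}$$

The first bound follows by duality. For the second, write $v-v_<=By$ with $\|y\|\le C\|v\|/\Lambda$. Then use $\|By\|_*\le C\|y\|$ and $\|f\|_2^2\le\|f\|_*\|f\|$.

The $\Omega_j$ do not depend on $q$. For almost every $q$, we have $\nu\ne\Omega_j$ for all $j$, and

$$|\nu-\Omega_j-\Omega_k|\ge c\Lambda^{-7}\qquad\text{for all }\Lambda\ge1,\quad|\Omega_j|,|\Omega_k|\le\Lambda.\tag{15}$$

This follows from the Borel–Cantelli lemma over dyadic $\Lambda$, because the excluded sets have measure $O(\Lambda^{6-7})$.

### Removing the oscillating term

We construct $X=w[U\Phi]+X_1[v]+X_2[v,v]$, with coefficients smooth in $U$, such that

$$DX-i\nu X=p_1-i\nu w+\rho,\qquad |\rho|\le C\Lambda^{-1/2}\|v\|^2+C\Lambda^{11}\|v\|^3.\tag{16}$$

First consider $p_0$ and $p_1$. Since $\nabla Z=0$ where $\Gamma=0$, we can write $p_0=\operatorname{Re}(\Gamma^\dagger k)$, with $k$ a smooth function of $G$ and of quartic integrals. The half-turn symmetry fixes $p_0$ and reverses $\Gamma$. We may therefore take $k$ odd under it, so that $k=0$ on $\mathcal M$. Thus

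$$p_0=\operatorname{Re}\left(\gamma[v]^\dagger k_1[v]\right)+O(\|v\|^3),\tag{17}$$

where the linear map $k_1$ is given by Schwartz functions. The real and imaginary parts of $p_1$ have the same form.

Equation (16) holds at order zero in $v$. Let $w_1$ and $w_2$ be the linear and quadratic Taylor terms of $w$, and let $\partial_\eta$ denote differentiation in $U$. At first order we need

$$X_1[(B-i\nu)v]=-i\nu w_1[v]-\partial_{\eta_1[v]}w[U\Phi].$$

This is solvable because $\nu\ne\Omega_j$. By elliptic regularity for $h$, the solution $X_1$ is given by a Schwartz function.

At second order we need $2X_2[Bv,v]-i\nu X_2[v,v]=f[v,v]$, where

$$f=(p_1)_2-i\nu w_2-\partial_{\eta_2}w[U\Phi]-\partial_{\eta_1}X_1-X_1\circ b_2.$$

The symmetrized form $f$ is bounded on $L^2\times L^2$. Define

$$X_2[y_j,y_k]=\frac{f[y_j,y_k]}{i(\Omega_j+\Omega_k-\nu)}\qquad\text{for }|\Omega_j|,|\Omega_k|\le\Lambda,$$

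and set all other matrix elements to zero. By Eq. (14) the error $f[v_<,v_<]-f[v,v]$ is $O(\Lambda^{-1/2}\|v\|^2)$.

Equations (14) and (15) and the mode count give

$$|X_2[v,v']|\le C\Lambda^{10}\|v_<\|\,\|v'_<\|\le C\Lambda^{11}\|v\|\,\|v'\|_*,$$

and the same bound holds for derivatives in $U$. Substituting Eq. (13) proves Eq. (16). These bounds also justify the chain rule for finite-energy solutions, which are $C^1$ in the dual norm.

### Removing the static term

In case (A), put $Y=0$. In case (B), condition (C2) says that the two components of $\gamma$ span the left eigenspace of $B$ at $i\Delta$. Hence

$$k_1=K\gamma+m\circ(B-i\Delta),$$

with a $2\times2$ matrix $K$ and a linear map $m$ given by Schwartz functions. Put $Y=\operatorname{Re}(\gamma[v]^\dagger m[v])$. Then

$$DY=p_0-\operatorname{Re}(\gamma^\dagger K\gamma)+O(\|v\|^3).\tag{18}$$

The middle term vanishes. To see this, consider the states $Ue^{\eta}\Phi$, where $\eta\in\mathfrak u(3)$ is small and only mixes $\psi_0$ with $\psi_{\pm1}$. They minimize Eq. (6), so $\nabla\mathcal L=-\Delta\nabla Z$ and $p_0=2DW$ there.

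The $\kappa=0$ flow acts on these states by $\eta\mapsto e^{i\mu t}\eta e^{-i\mu t}$, which is periodic. Averaging Eq. (18) over a period removes both $DY$ and $p_0$, and leaves $\operatorname{Re}(\gamma^\dagger K\gamma)=O(|\eta|^3)$. But $\gamma[\eta\Phi]=(N_s-N_p/2)\,\eta_{\pm1,0}$ takes all small values. The quadratic form is therefore zero.

### Lifetime

Define

$$I=\mathcal K+\kappa(W[\Phi]-W_t)+\kappa Y+\kappa\operatorname{Re}(e^{-i\nu t}X),$$

and choose $\Lambda=\kappa^{-1/23}$. While $\mathcal H=O(\kappa)$, Eq. (11) gives $\|v\|=O(\sqrt\kappa)$. Consequently

$$\dot U=O(\sqrt\kappa),\qquad I-\mathcal H=O(\kappa^{3/2}),\qquad \Lambda^{-1/2}+\Lambda^{11}\|v\|=O(\kappa^{1/46}).$$

Equations (12), (16) and (18) now yield

$$\dot I=-\kappa^2\operatorname{Re}\left[e^{-i\nu t}(\nabla X,J\nabla W_t)\right]_{v=0}+O(\kappa^{2+1/46}).$$

Setting $v=0$ in the bracket costs $O(\Lambda^{11}\|v\|)$, because $\nabla W_t$ is locally Lipschitz into $L^2$. This cost is included in the error.

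The bracket has the form

$$e^{-i\nu t}a_1(U)+e^{-2i\nu t}a_2(U)+\tfrac12(\nabla X,J\nabla\bar w).$$

Integration by parts bounds the time integrals of the first two terms by $C(1+\sqrt\kappa\,|t|)$. For the third, the gradient of Eq. (16) at $v=0$ gives $\nabla w=\nabla X-(i/\nu)\mathcal L''J\nabla X$. Therefore

$$(\nabla X,J\nabla\bar w)=(\nabla X,J\nabla\bar X)-\frac i\nu\,(J\nabla X,\mathcal L''J\nabla\bar X).$$

This is purely imaginary, since $J$ is skew and $\mathcal L''$ is symmetric. We conclude that

$$\mathcal H(t)\le\mathcal H(0)+C\kappa^{3/2}+C\kappa^{2+1/46}|t|.\tag{19}$$

Both kinds of initial data in Theorem 3(ii) satisfy $\mathcal H(0)\le C_1\varepsilon^2\kappa$. Assume $\mathcal H\le(C_1+2)\kappa$ up to time $t$. For small $\kappa$, Eq. (19) improves this bound strictly on the interval (7). By continuity, $\mathcal H\le C\varepsilon^2\kappa$ throughout that interval, and Eq. (11) proves (ii).

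Finally, write $U=(U_1,U_2)\in\mathrm U(1)\times\mathrm U(2)$. In the original frame, the nearby member of $\mathcal V$ has $e^{i\vartheta}=e^{-i\nu t}U_1^{-2}\det U_2$. Since $\dot U=O(\sqrt\kappa)$, this proves (iii). ∎

### The spectral conditions

In three dimensions, a multiplier that is small in $L^2$ is a small relatively bounded perturbation of $h$. Comparison with the oscillator orbitals gives $\|c_0n_*\|_2\le Cc_0N$. For $h$ itself the gap in (C1) is $\min(\omega_r,\omega_z-\omega_r)$. This proves the first case of the Proposition.

For the second case, begin with $N_p=0$ and put $L=H-\mu_s$. The scalar Gross–Pitaevskii minimizer $g$ is log-concave in any convex trap [13]. Let $P=c_0Ng(0)^2$ and $\bar P=c_0N\int g^4$. Integrating $g(\mathbf r/2)^4\ge g(0)^2g(\mathbf r)^2$ gives $P\le8\bar P$. We also have

$$L(x_jg)=-\partial_jg,\qquad (L+2c_0n_*)(-\partial_jg)=\omega_j^2x_jg.\tag{20}$$

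The trial function $xg$ gives $\Delta\le b:=1/(2\|xg\|_2^2)$. Pairing the second identity with $xg$ and using the uncertainty principle gives

$$\omega_r^2\|xg\|_2^2=\|\partial_xg\|_2^2+\bar P/2\ge(b+\bar P)/2.$$

Hence $\Delta(\Delta+\bar P)\le\omega_r^2$.

Let $\delta_z$ be the lowest level of $L$ that is odd in $z$. Its eigenfunction has the sign of $z$, as does $-\partial_zg$. Pairing it with Eq. (20) gives $\omega_z^2\le\delta_z(\delta_z+2P)$. Thus

$$\Delta(\Delta+2P)<16\omega_r^2\le\omega_z^2\le\delta_z(\delta_z+2P),$$

so $\delta_z>\Delta$.

For the even levels we follow an argument of Klartag, as presented in Ref. [14]. Suppose the second axisymmetric eigenfunction $gf$ of $L$ has eigenvalue $\delta\le\Delta$. Then it is even in $z$, and $\delta$ is the lowest positive eigenvalue. In the measure $g^2d^3r$, Bochner's formula gives

$$2\delta\int|\nabla f|^2\ge\sum_j\int|\nabla\partial_jf|^2-2\int(\log g)''[\nabla f,\nabla f].$$

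Each $\partial_jf$ has mean zero, so $\int|\nabla\partial_jf|^2\ge2\delta\int(\partial_jf)^2$. By log-concavity all these inequalities are equalities. Since $\delta_z>\delta$, we get $\partial_zf=0$, and then $f'(r)^2\,\partial_r^2\log g=0$. As $f$ is analytic and nonconstant, $\log g$ is affine in $r$. This contradicts the Gaussian decay of $g$, and proves (C1) at $N_p=0$.

At $N_p=0$ the operator $A$ is block diagonal. In the $\psi_0$ block, an eigenvalue $i\Delta$ would give a nonzero $a\perp g$ with $L(L+2c_0n_*)a=\Delta^2a$. Then

$$\Delta\|a\|_2^2<\langle a,(L+2c_0n_*)a\rangle=\Delta^2\langle a,L^{-1}a\rangle\le\Delta\|a\|_2^2,$$

which is impossible. Each of the other two blocks contributes exactly one mode, unless $2\Delta$ is an eigenvalue of $L$.

Because $L+2c_0n_*>0$, the implicit function theorem makes $g$ analytic in $c_0N$. The levels of $H$ therefore form analytic branches [15]. At $c_0=0$, the only branches with $L=2\Delta$ are the three states with two radial quanta.

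In units of the ground-state shift, the first-order shift of $\mu_p$ is $1/2$. The shifts of those three states are $1/4$, $1/4$ and $1/2$. Remaining resonant would require the shift $2\cdot\frac12-1=0$. No branch is identically resonant, so resonance occurs for at most countably many $c_0N$.

Finally, let $N_p\to0$ at fixed $N$. Completing the square about the scalar minimizer, and using its orbitals as trial functions, gives $\langle\Phi,L\Phi\rangle=O(N_p)$. Hence $\Phi\to(0,\sqrt N g,0)^{\mathrm T}$ in the energy norm, and $H$ and $A$ converge in the norm-resolvent sense. The gap in (C1) persists. The total multiplicity near $i\Delta$ remains two, and the two components of $\gamma$ account for it. This proves (C2). ∎
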